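\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wM}{\widehat{M}}
\newcommand{\wK}{\widehat{K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
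\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title{Complete supersymmetric Kundt four-manifolds and their leaf spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simply connected Lorentzian four-manifolds with a real Killing spinor whose geodesics orthogonal to the Dirac current are complete. They are diffeomorphic to $\R^4$ and are obtained by gluing Siklos waves along a simply connected, possibly non-Hausdorff, one-manifold, which is the leaf space of their null foliation. The standard configurations of Murcia and Shahbazi turn out to be the unbranched waves and their quotients by one translation. We then prove that the classification cannot be narrowed by assuming geodesic completeness and the Einstein equations: every simply connected one-manifold is the leaf space of a geodesically complete Einstein example. On the other hand, a curvature bound excludes branching and leads to a necessary and sufficient condition for geodesic completeness.
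\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and context}

A \emph{real Killing spinor} on a connected, oriented and time-oriented Lorentzian four-manifold $(M,g)$ is a non-zero section $\varepsilon$ of a bundle of irreducible real Clifford modules such that:
\[
\nabla^g_X\varepsilon=\frac{\lambda}{2}\,X\cdot\varepsilon\,,\qquad X\in\mathfrak{X}(M)\,,
\]
for a constant $\lambda\in\R^*$. Following Murcia and Shahbazi \cite{MS}, we call $(M,g,\varepsilon)$ a \emph{supersymmetric Kundt configuration}, and a \emph{solution} if $g$ is Einstein. The Dirac current $u\in\Omega^1(M)$ of $\varepsilon$ is null, and its kernel integrates to a foliation by totally geodesic hypersurfaces, which we call the \emph{leaves}. We rescale so that $\lambda=1$ throughout.

The local theory goes back to Siklos \cite{Siklos}, see also \cite{CMT,AM}. Let $\HH=\{\zeta=w+\ii y : y>0\}$. Every configuration is locally isomorphic to a \emph{Siklos wave}, namely to $J\times\R\times\HH$, with $J\subset\R$ an open interval, equipped with:
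\begin{equation}\label{eq:siklos}
g_V=\frac{1}{y^2}\big(\dd s\odot\dd v-2V\,\dd s\otimes\dd s+\dd w\otimes\dd w+\dd y\otimes\dd y\big)\,,\qquad u=\frac{\dd s}{y^2}\,,
\end{equation}
where the \emph{potential} $V(s,w,y)$ is an arbitrary smooth function.

Much less is known globally. The main theorem of \cite{MS}, see also \cite{Shahbazi}, describes the \emph{standard} configurations. By definition, these are of the form:
\begin{equation}\label{eq:standard}
(M,g)=\big(\R^2\times X,\ \mathcal{H}\,\dd x_u\otimes\dd x_u+e^{\mathcal F}\dd x_u\odot\dd x_v+\dd x_u\odot\alpha+q\big)\,,\qquad u^\sharp=\partial_{x_v}\,,
\end{equation}
where the functions $\mathcal H,\mathcal F$, the one-form $\alpha$ and the complete metric $q$ on the surface $X$ depend on the parameter $x_u$. That theorem shows that $(X,q)$ is an elementary hyperbolic surface and reduces the spinor equation to a differential system for families of one-forms on $X$. The product structure \eqref{eq:standard} is one of its hypotheses, and the study of geodesic completeness is left open in \cite{MS}. Global Siklos coordinates have since been constructed by Hirsch and Zhang \cite{HZ} for asymptotically AdS initial data that saturate the positive mass inequality. For space-times with a parallel null vector field, global coordinates on the universal cover were obtained in \cite{LS,CFH} from compactness, or from completeness and symmetry. It is therefore natural to ask what the classification becomes when \eqref{eq:standard} is not assumed, and whether every geodesically complete configuration, or at least every such solution, is covered by a standard one. We answer both questions.

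\subsection*{Main results}

Some completeness assumption is needed, since connected open subsets of configurations are configurations. We call $(M,g,\varepsilon)$ \emph{leafwise complete} if the geodesics tangent to the leaves are complete. This holds for standard configurations and for geodesically complete ones. One-manifolds are assumed to be smooth, connected and second countable, but not Hausdorff. A \emph{branched Siklos wave} is a space-time fibred over a simply connected one-manifold $\Lambda$ whose restriction to each interval of $\Lambda$ is a Siklos wave. The gluing maps are explicit, see Definition \ref{def:bundle}. In Section \ref{sec:branched} we prove the following classification.

\begin{theorem}\label{thm:A}
The simply connected leafwise complete supersymmetric Kundt configurations are precisely the branched Siklos waves. They are diffeomorphic to $\R^4$, and they are standard if and only if their leaf space $\Lambda$ is Hausdorff.
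\end{theorem}

\noindent
In the standard case this gives a sharp form of \cite[Theorem 1.1]{MS}.

\begin{corollary}\label{cor:standard}
A configuration is standard if and only if it is isomorphic to a Siklos wave, or to the quotient of a Siklos wave with $V(s,w+1,y)=V(s,w,y)$ by the translation $w\mapsto w+1$.
\end{corollary}

\noindent
Thus the additional functions and one-forms occurring in \cite[Theorem 1.1]{MS} can be removed by a global change of coordinates, and the hyperbolic cylinder listed there as a possibility for $(X,q)$ does not occur. The configurations that go beyond the Siklos class globally are the branched ones. Our main result, proved in Section \ref{sec:complete}, shows that all types of branching survive the strongest natural assumptions.

\begin{theorem}\label{thm:B}
Every simply connected one-manifold is the leaf space of a geodesically complete supersymmetric Kundt solution on $\R^4$. In particular, there are simply connected, geodesically complete Einstein four-manifolds with a real Killing spinor that are not isometric to any standard configuration.
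\end{theorem}

\noindent
In fact we prove that completeness is generic among the Einstein metrics on a suitable bundle over $\Lambda$, see Theorem \ref{thm:generic}. For $\Lambda=\R$ this is an anti-de Sitter counterpart of the theorem of Cairo \cite{Cairo} that a generic Ricci-flat pp-wave is complete, which disproved the Ehlers--Kundt conjecture. The Baire category scheme that we use is the one in \cite{Cairo}, but the density statement requires a different mechanism. At a branch point, each geodesic must either enter one of the branches or use up an infinite affine parameter before it gets there. We force this alternative with rapidly oscillating Einstein potentials, which act on geodesics as moving walls by the classical averaging effect of Kapitza \cite[\S 30]{LL}.

Finally, we show that branching requires unbounded curvature. The curvature of a configuration differs from that of AdS$_4$ by a symmetric form $S$ on the Riemannian vector bundle $\ker u/\R u^\sharp$, defined in \eqref{eq:S}.

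\begin{theorem}\label{thm:C}
A simply connected leafwise complete configuration with $|S|$ bounded is a Siklos wave. Furthermore, the limit $F_\infty(s)=\lim_{y\to\infty}y^{-1}\partial_yV$ exists, and $g$ is geodesically complete if and only if the equation $\rho''+F_\infty\rho=0$ is oscillatory at both ends of $J$.
\end{theorem}

\noindent
The four-dimensional case of the completeness theorem of Blau, Hartong and Rollier \cite{BHR} for Schr\"odinger space-times corresponds to $V=c_1|\zeta|^2+c_2y^{-2}$.

\subsection*{Future directions of research}

Theorem \ref{thm:A} reduces the classification of all leafwise complete configurations to that of the groups acting freely and properly on branched Siklos waves, which we determine only in the standard case. It would also be interesting to know which causality conditions are compatible with branching, and how far the curvature bound in Theorem \ref{thm:C} can be relaxed.

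\section{Branched Siklos waves}\label{sec:branched}

\subsection{General theory}

We use the following result of Cort\'es, Lazaroiu and Shahbazi \cite[Theorem 5.3]{CLS}, in the form given in \cite[\S 2.1]{MS}. Up to sign, real Killing spinors on $(M,g)$ correspond to \emph{Killing parabolic pairs} $(u,[l])$. Here $u$ is a nowhere vanishing null one-form, $[l]$ is the class modulo $u$ of a unit one-form $l$ orthogonal to $u$, and one, hence every, representative satisfies:
\begin{equation}\label{eq:pair}
\nabla^g u=\lambda\,(u\otimes l-l\otimes u)\,,\qquad \nabla^g l=\kappa\otimes u+\lambda\,(l\otimes l-g)\,,
\end{equation}
for some one-form $\kappa$. The normalization $\lambda=1$ is achieved by passing to $(\lambda^2g,\lambda^2u,\lambda l)$.

A \emph{Siklos map} between configurations is an orientation-preserving local isometry that preserves $(u,[l])$, and an isomorphism is a bijective Siklos map. A \emph{Siklos chart} is a positively oriented chart $(s,v,w,y)$ in which \eqref{eq:siklos} holds and $[l]=[\dd y/y]$. The next lemma is due to Siklos \cite{Siklos}. We include a proof in the present language.

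\begin{lemma}\label{lem:local}
Every configuration is covered by Siklos charts, and for every $V$ the pair $(\dd s/y^2,[\dd y/y])$ is Killing for $g_V$. Two Siklos charts are locally related by a \emph{Siklos transformation}:
\begin{equation}\label{eq:transf}
\tilde s=f(s)\,,\qquad \tilde\zeta=a\zeta+b\,,\qquad \tilde v=v-\frac{a'}{2a}|\zeta|^2-\frac{b'}{a}\,w+c\,,
\end{equation}
where $a>0$, $b$, $c$ are real functions of $s$ and $f'=a^2$. Conversely, every such transformation takes Siklos charts to Siklos charts.
\end{lemma}

\begin{proof}
By \eqref{eq:pair}, $\dd u=2u\wedge l$. Hence locally $u=\dd s/y^2$ with $y>0$, and we may take $l=\dd y/y$. For any $u$ and $l$ of this form, the Levi-Civita connection of $\hat g=y^2g$ satisfies:
\begin{equation}\label{eq:conformal}
\hat\nabla\dd s=y^2\,(\nabla^gu-u\otimes l+l\otimes u)\,,\qquad \hat\nabla\dd y=y\,(\nabla^gl-l\otimes l+g)\,.
\end{equation}
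So \eqref{eq:pair} says that $\dd s$ is $\hat\nabla$-parallel and $\dd y$ is parallel modulo $\dd s$. A $\hat g$-unit one-form orthogonal to both is then parallel modulo $\dd s$ as well. It is therefore closed along the leaves, and modulo $\dd s$ it equals $\dd w$ for a local function $w$. By symmetry, the Hessians of $y$ and $w$ are multiples of $\dd s\otimes\dd s$. Thus the $\hat g$-gradients of $s,w,y$, which span $\ker u$, commute. Choose $v$ with derivatives $1,0,0$ along them. Then $g$ has the form \eqref{eq:siklos}, and $\partial_vV=0$ because $\partial_v=u^\sharp$ is Killing. The sign of $w$ is fixed by the orientation. Conversely, $y^2g_V$ has $\hat\nabla\dd s=0$ and $\hat\nabla\dd y=-V_y\,\dd s\otimes\dd s$, so \eqref{eq:conformal} gives \eqref{eq:pair}.

For two charts, comparing $u$ gives $\tilde s=f(s)$ and $\tilde y=ay$. Comparing $u^\sharp$, the metrics induced on the leaves and the orientations shows that $\tilde w=aw+b$ and that $\tilde v-v$ is independent of $v$. The vanishing of the terms $\dd s\odot\dd w$ and $\dd s\odot\dd y$ is then equivalent to the formula for $\tilde v$, and the term $\dd s\otimes\dd s$ defines the new potential.
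\end{proof}

We write $x=(w,y)$ and denote by $e_w,e_y$ the standard basis of $\R^2$. From now on $\nabla$ is the Euclidean gradient in $x$. For $X,Y\in\ker u$ and $u(Z)=1$, set:
\begin{equation}\label{eq:S}
S(X,Y)=g(R(X,Z)Z,Y)+g(X,Y)g(Z,Z)-g(X,Z)g(Y,Z)\,.
\end{equation}
The formula for a conformal change of the pp-wave $y^2g_V$ shows that the curvature tensor of $g_V$ is that of constant curvature $-1$ plus the Kulkarni--Nomizu product of $S$ and $u\otimes u$, where:
\begin{equation}\label{eq:Scomp}
S(y\partial_i,y\partial_j)=y^4\big(\partial_i\partial_jV-\delta_{ij}\,y^{-1}V_y\big)\,,\qquad i,j\in\{w,y\}\,.
\end{equation}
In particular, $g_V$ is Einstein if and only if:
\begin{equation}\label{eq:einstein}
V_{ww}+V_{yy}-2y^{-1}V_y=0\,.
\end{equation}

Along a geodesic $\gamma$ with affine parameter $\tau$, the quantities $u(\dot\gamma)$ and $m=-g(\dot\gamma,\dot\gamma)$ are constant. If $u(\dot\gamma)=0$, then $s$ and $\dot v/y^2$ are constant and $\zeta$ is a hyperbolic geodesic. Hence the connection induced on the model leaf $\LL=\R\times\HH$ is complete and independent of $V$, and its exponential map $\Exp\colon T_o\LL\to\LL$ is a diffeomorphism for every $o\in\LL$. If $u(\dot\gamma)=1$, we use $s$ as a parameter, and the geodesic equations become:
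\begin{equation}\label{eq:newton}
x''=-\nabla V+m\,y^{-3}e_y\,,\qquad v'=V-\tfrac12|x'|^2-\tfrac12my^{-2}\,,\qquad \dd\tau=y^{-2}\,\dd s\,.
\end{equation}
Such a geodesic can be continued as long as $(s,x,x')$ stays in a compact set.

\subsection{Siklos bundles}

An \emph{interval} in a one-manifold is an open subset diffeomorphic to $\R$. Let $\Lambda$ be a simply connected, oriented one-manifold. The following facts are classical \cite{HR}.

\begin{lemma}\label{lem:oneman}
An immersion of $\R$ into $\Lambda$ is injective. A connected open set meets an interval in an interval or not at all. If $J,J'$ are intervals and the distinct points $p\in J$, $p'\in J'$ have no disjoint neighbourhoods, then $p$ and $p'$ are limits of the same end of $J\cap J'$.
\end{lemma}

\begin{proof}
Let $p$ lie in an interval $J$. Since $H_1(\Lambda)=0$, the Mayer--Vietoris sequence of $\Lambda=(\Lambda\setminus\{p\})\cup J$ shows that the two sides of $p$ lie in different components of $\Lambda\setminus\{p\}$. This implies the first two claims. For the third, a sequence converging to both $p$ and $p'$ cannot accumulate in $J\cap J'$, so a subsequence tends to one of its ends.
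\end{proof}

\noindent
We fix a cover of $\Lambda$ by intervals $J_1,J_2,\dots$ such that every $\Lambda_n=J_1\cup\dots\cup J_n$ is connected.

\begin{definition}\label{def:bundle}
A \emph{Siklos bundle} over $\Lambda$ is a Hausdorff four-manifold $M$ with a surjection $\pi\colon M\to\Lambda$ and a maximal atlas of charts $(s,v,\zeta)\colon\pi^{-1}(J)\to s(J)\times\LL$ related by Siklos transformations, where $J$ is an interval and $s$ is an oriented coordinate on $J$. A \emph{branched Siklos wave} is a Siklos bundle with a metric of the form \eqref{eq:siklos} in each chart.
\end{definition}

\begin{lemma}\label{lem:chart}
A Siklos bundle admits a chart over every interval $J\subset\Lambda$, with any prescribed oriented coordinate $s$.
\end{lemma}

\begin{proof}
By \eqref{eq:transf} we can cover $\pi^{-1}(J)$ by charts with first coordinate $s$. Their $w$-coordinates differ by functions of $s$. Average them with a partition of unity on $J$, and change each chart by \eqref{eq:transf} so that its $w$-coordinate is the average. Now the $v$-coordinates differ by functions of $s$, and we average again.
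\end{proof}

\subsection{Leafwise complete configurations}

We first extend local charts along the leaves, and then glue the extensions.

\begin{lemma}\label{lem:strip}
Let $M$ be leafwise complete and let $\psi$ be the inverse of a Siklos chart, defined near $(s_0,o)\in\R\times\LL$. The germ of $\psi$ extends to a Siklos map $\Psi\colon J\times\LL\to M$ from a Siklos wave.
\end{lemma}

\begin{proof}
For $s$ in a small interval $J\ni s_0$ and $\xi\in T_o\LL$, define $\Psi(s,\Exp\xi)=\exp^g(\dd\psi_{(s,o)}\xi)$. This smooth map agrees with $\psi$ near $J\times\{o\}$. Fix $(s,\xi)$ and $t_0>0$, and suppose that $\Psi$ is the inverse of a Siklos chart near $(s,\Exp t\xi)$ for all $0\le t<t_0$. Take a Siklos chart $\theta$ around $\Psi(s,\Exp t_0\xi)$, and take $t_1<t_0$ close to $t_0$. Near $(s,\Exp t_1\xi)$, the map $\theta\circ\Psi$ agrees with a Siklos transformation $\mathcal T$, which by \eqref{eq:transf} is defined on entire leaves. Both maps send the rays $t\mapsto(s',\Exp t\xi')$, for $(s',\xi')$ near $(s,\xi)$, to geodesics of $\LL$. So they also agree near $(s,\Exp t_0\xi)$. Hence $\Psi$ is everywhere locally the inverse of a Siklos chart.
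\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $M$ be simply connected and leafwise complete. We use a maximality argument in the style of Choquet-Bruhat and Geroch \cite{CBG}. Consider pointed branched Siklos waves $N$ with a pointed Siklos map $\Psi\colon N\to M$. They exist by Lemma \ref{lem:strip}. Order their isomorphism classes by pointed embeddings over $M$, which are unique when they exist. The direct limit of a chain is again such an object, being second countable by the Poincar\'e--Volterra theorem. By Zorn's lemma there is a maximal $(N,\Psi)$.

Let $\Psi'\colon J\times\LL\to M$ be a Siklos map from a Siklos wave, and let $Z$ be a connected component of the fibre product $\{(z,z'):\Psi(z)=\Psi'(z')\}$. Both projections of $Z$ are local diffeomorphisms, and they make $Z$ a leafwise complete configuration. By Lemma \ref{lem:strip}, every point of $Z$ lies on a section of $Z\to J\times\LL$ defined over $J'\times\LL$, for some subinterval $J'\subset J$. Two such sections that meet agree on their common domain, because $Z$ is Hausdorff. So the image of a maximal one is open and closed, and $Z$ is the graph of a Siklos map $\sigma\colon J'\times\LL\to N$.

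By Lemma \ref{lem:local}, $\sigma$ maps leaves bijectively onto leaves. It covers an immersion of $J'$ into the base of $N$, which is injective by Lemma \ref{lem:oneman}. Glue $J\times\LL$ to $N$ along $\sigma$. The result is Hausdorff because $Z$ is closed in $N\times(J\times\LL)$, and its base is simply connected by van Kampen's theorem. Maximality therefore gives $J'=J$. Consequently every $\Psi'$ lifts to $N$, and the lift can be prescribed at one point. Since every point of $M$ lies in the image of some $\Psi'$, the map $\Psi$ is a covering, hence an isomorphism.

Conversely, a branched Siklos wave is a leafwise complete configuration by Lemma \ref{lem:local} and the description of the geodesics of $\LL$. By Lemmas \ref{lem:oneman} and \ref{lem:chart}, $\pi^{-1}(\Lambda_{n+1})$ is obtained by gluing a copy of $\R^4$ to $\pi^{-1}(\Lambda_n)$ along a copy of $\R^4$. Hence $M$ is simply connected. By a theorem of Palmeira \cite{Palmeira}, a simply connected $d$-manifold, $d\ge3$, smoothly foliated by closed leaves diffeomorphic to $\R^{d-1}$ is diffeomorphic to $\R^d$. Thus $M\cong\R^4$.

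If $\Lambda$ is Hausdorff, then it is an interval and $M$ is a Siklos wave by Lemma \ref{lem:chart}. Writing $s$ as a function of $x_u\in\R$ puts it in the form \eqref{eq:standard}. Conversely, the leaf space of a standard configuration is the $x_u$-line.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:standard}]
For the metric \eqref{eq:standard}, a geodesic tangent to a leaf projects to a geodesic of the complete metric $q$, and $\dot x_v$ satisfies a linear equation along it. Hence a standard configuration is leafwise complete, and by Theorem \ref{thm:A} its universal cover is a Siklos wave. Deck transformations preserve each leaf, so they have the form \eqref{eq:transf} with $f(s)=s$. For each $s$, the orbit space of $u^\sharp$ in the corresponding leaf is $\widetilde X=\HH$, on which $\pi_1(X)$ acts freely and properly by the translations $\zeta\mapsto\zeta+b(s)$. Therefore $\pi_1(X)$ is trivial, or infinite cyclic with a generator such that $b>0$.

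In the second case, pass to a chart with $\tilde\zeta=\zeta/b(s)$. The generator becomes $(s,v,\zeta)\mapsto(s,v+c(s),\zeta+1)$. The further change $\tilde\zeta=\zeta+\beta$, $\tilde v=v-\beta'w$, with $\beta'=c$, removes $c$. The converse follows as above by writing $s$ as a function of $x_u$.
\end{proof}

\subsection{Configurations with bounded curvature}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Work in a chart over an interval $J$ and put $F=V_y/y$. By \eqref{eq:Scomp}, the functions $y^5F_y$, $y^5F_w$ and $y^4(V_{ww}-F)$ are bounded. Hence $F=F_\infty(s)+O(y^{-4})$ with $F_\infty$ continuous. The function $G=V_w-F_\infty w$ has derivatives $G_y=yF_w$ and $G_w=V_{ww}-F_\infty$, both of which are $O(y^{-4})$. So for a continuous function $G_\infty$ we have:
\[
\nabla V=F_\infty(s)\,x+G_\infty(s)\,e_w+O(y^{-3})\,.
\]
Along a solution of \eqref{eq:newton}, the function $E=1+|x|^2+|x'|^2+y^{-2}$ therefore satisfies $|E'|\le C(1+y^{-2})E$ over compact subintervals of $J$. Since $y^{-2}\dd s=\dd\tau$, Gronwall's lemma gives the following property: a geodesic transverse to the leaves, of finite affine length, along which $s$ tends to a point of $J$, extends within the chart.

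Suppose that $p\in J$ and $p'\in J'$ are distinct and have no disjoint neighbourhoods. By Lemma \ref{lem:oneman} and this property, one side of a geodesic crossing the leaf over $p'$ also converges to a point over $p$. This is impossible because $M$ is Hausdorff. Hence $\Lambda$ is Hausdorff and we can take $J=\Lambda$.

Along a geodesic \eqref{eq:newton} we have $y''=-F_\infty y+\mu y^{-3}$, where $\mu=m-y^4(F-F_\infty)$ satisfies $|\mu-m|\le C_0$ for a constant $C_0$ depending only on $\sup|S|$. If $\rho''+F_\infty\rho=0$, then $z=\rho/y$ satisfies:
\[
\frac{\dd^2z}{\dd\tau^2}=-\mu z\,.
\]
If the geodesic is forward incomplete, then $s\to\sup J$ by the property above. As $\mu$ and $\tau$ are bounded, a non-trivial $\rho$ has only finitely many zeros near $\sup J$. Conversely, suppose that $\rho>0$ on $[s_0,\sup J)$, and take a geodesic starting at $s_0$ with $m\ge C_0+1$. Then $z>0$ and $\mu\ge1$, so by Sturm comparison its forward affine length is at most $\pi$. The other end of $J$ is treated in the same way.
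\end{proof}

\section{Geodesically complete supersymmetric Kundt solutions}\label{sec:complete}

\subsection{Separated Siklos bundles}

By \eqref{eq:transf}, forgetting the coordinates $v$ and $y$ of a Siklos bundle $M$ defines a surface $\wM$, with charts $(s,w)$, which is fibred in lines over $\Lambda$. We say that $M$ is \emph{separated} if $\wM$ is Hausdorff. The projection of a set $K\subset M$ to $\wM$ is denoted by $\wK$.

\begin{lemma}\label{lem:exist}
Every simply connected one-manifold $\Lambda$ is the base of a separated Siklos bundle.
\end{lemma}

\begin{proof}
Start with the trivial bundle over $J_1$, and suppose that a separated bundle has been constructed over $\Lambda_n$. Let $s$ be an oriented coordinate on $J=J_{n+1}$, and take a chart $(s,v,\zeta)$ over the interval $J'=J\cap\Lambda_n$. Attach $J\times\LL$ by a Siklos transformation with $\tilde s=s$ and $\tilde\zeta=\zeta+b(s)$.

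Two points of the new surface without disjoint neighbourhoods must lie over an endpoint $p\in J$ of $J'$ and over a limit $p'\in\Lambda_n$ of the same end of $J'$. There are at most $n$ such points $p'$ for each end. If $w'$ is the coordinate of a chart around $p'$, then $w=\rho(s)w'+c(s)$ near that end, with $\rho>0$. Choose $b$ so that $(|b|-|c|)/(1+\rho)\to\infty$ at that end, for every $p'$. Then $|\tilde w|\to\infty$ whenever $w'$ stays bounded, so the new surface is Hausdorff. So is the new four-manifold, which is a fibre bundle over it. Finally, take the union over $n$.
\end{proof}

Fix a separated Siklos bundle $M$ over $\Lambda$. For an open set $O\subset\wM$, let $\cE(O)$ be the set of Einstein metrics on the preimage of $O$ in $M$ that have the form \eqref{eq:siklos} in each chart. We give it the topology of smooth convergence on compact sets. If it is non-empty, it is an affine Fr\'echet space by \eqref{eq:einstein}. Since \eqref{eq:einstein} contains no $s$-derivatives, such metrics can be interpolated using cut-off functions of $s$.

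We will reduce our arguments to the one-manifolds $\Lambda_n$, which have a simple structure. Call a point of $\Lambda_n$ a \emph{branch point} if it cannot be separated from some other point of $\Lambda_n$. By Lemma \ref{lem:oneman} there are finitely many of them, and their complement is a finite disjoint union of intervals, which we call \emph{edges}. Compact subsets of an edge are closed in $\Lambda_n$. Every branch point has one incoming and one outgoing edge, and the union of the three is an interval. There are no directed cycles of edges, again by Lemma \ref{lem:oneman}.

\subsection{Approximation of Einstein metrics}

If $\Phi(s,\zeta)$ is smooth and holomorphic in $\zeta$, then the real and imaginary parts of:
\begin{equation}\label{eq:Psi}
\Psi_\Phi=\Phi-\ii y\,\Phi_\zeta\,,\qquad \nabla\Psi_\Phi=\big(\Phi_\zeta-\ii y\,\Phi_{\zeta\zeta},\ y\,\Phi_{\zeta\zeta}\big)\,,
\end{equation}
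solve \eqref{eq:einstein}. Conversely, as found by Siklos \cite{Siklos}, every solution $V$ on a rectangle in $\HH$ with sides parallel to the axes, or on $\HH$ itself, equals $\re\Psi_\Phi$ for some $\Phi$. Indeed, differentiating \eqref{eq:einstein} in $y$ shows that $V_y/y$ is harmonic, so it equals $\re\Phi_{\zeta\zeta}$ for some $\Phi$. Then $V-\re\Psi_\Phi$ is a solution independent of $y$. It is therefore affine in $w$, and can be absorbed into $\Phi$. Normalizing at a base point, we obtain $\Phi$ from $V$ by a linear construction that is performed separately for each $s$ and preserves smoothness in $s$.

\begin{lemma}\label{lem:runge}
Let $O\subset J\times\R$ be open and let $V$ solve \eqref{eq:einstein} on $O\times(0,\infty)$. Let $F\subset O\times(0,\infty)$ be a set whose part over each compact subinterval of $J$ is compact, and let $\epsilon\colon J\to(0,\infty)$ be continuous. There is a solution $\tilde V$ on $J\times\HH$ such that, on $F$, all derivatives of $\tilde V-V$ of order at most $1/\epsilon(s)$ are bounded by $\epsilon(s)$.
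\end{lemma}

\begin{proof}
Each point of $J$ has a compact neighbourhood $I$ over which $F\subset I\times D$, where $D$ is a finite union of open rectangles with disjoint closures and $I\times\overline D\subset O\times(0,\infty)$. Write $V=\re\Psi_\Phi$ near $I\times\overline D$. Riemann sums of the Cauchy integral over $\partial D$ have the form $\sum_jc_j(s)/(\zeta-\zeta_j)$, and they converge smoothly to $\Phi$ on compact subsets of $I\times D$. By Runge's theorem, each $1/(\zeta-\zeta_j)$ is a locally uniform limit of polynomials on $D$. This gives arbitrarily good approximations over $I$. Patch them with a locally finite partition of unity in $s$, fixed before the accuracies are chosen.
\end{proof}

\begin{proposition}\label{prop:runge}
For every open set $O\subset\wM$, the restriction map $\cE(\wM)\to\cE(O)$ has dense image. In particular, $\cE(\wM)$ is non-empty.
\end{proposition}

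\begin{proof}
Assume first that $\Lambda=\Lambda_n$. Let $g_0\in\cE(O)$ and let $K$ be a compact set over $O$. Around each branch point $p$ choose a chart with $s(p)=0$. Choose $R$ so that $\wK$ meets the line over each $p$ inside $\{|w|<R\}$. These lines are disjoint closed subsets of the metrizable surface $\wM$. So they have disjoint open neighbourhoods $U_p$, contained in the charts, with $\wK\cap U_p\subset\{|w|<R\}$. Choose a box $B_p=[-\delta,\delta]\times[-R,R]\subset U_p$, a function $\chi_p(s)$ supported in $(-\delta,\delta)$ and equal to $1$ for $|s|\le\delta/2$, and a closed neighbourhood $N_p\subset U_p\cap\{|s|<\delta/2\}$ of the line over $p$.

By Lemma \ref{lem:runge}, there is an Einstein metric $g_p$ on the whole chart that is as close as we wish to $g_0$ on the part of $K$ over $B_p$. Define:
\[
g_1=\begin{cases}
g_p&\text{over }\Int N_p\,,\\
g_0+\chi_p\,(g_p-g_0)&\text{over }O\cap\Int B_p\,,\\
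g_0&\text{over }O\setminus\bigcup_p\big(N_p\cup(\operatorname{supp}\chi_p\times[-R,R])\big)\,.
\end{cases}
\]
These definitions agree on overlaps. They give an Einstein metric over a neighbourhood of $\wK$ and of all the branch lines, and this metric is close to $g_0$ on $K$.

Choose $\delta'>0$ and a continuous function $r(s)>1$ on $0<|s|\le\delta'$, tending to infinity as $s\to0$, so that each set $F_p=\{0<|s|\le\delta',\ |w|\le r,\ 1/r\le y\le r\}$ lies over $\Int N_p$. Over each edge, apply Lemma \ref{lem:runge} to $g_1$, on the union of $K$ and of the adjacent halves of the sets $F_p$. Take the errors so small that, in the chart around each $p$, all derivatives of the difference with $g_p$ tend to zero on $F_p$ as $s\to0$. The resulting metric extends smoothly, by $g_p$, across the leaf over $p$. This proves the proposition for $\Lambda_n$.

For general $\Lambda$, write $\wM_n$ for the part of $\wM$ over $\Lambda_n$. The set $K$ lies over some $\Lambda_n$, so we can approximate $g_0$ on $K$ by an element of $\cE(\wM_n)$. Approximate this successively by elements of $\cE(\wM_{n+1}),\cE(\wM_{n+2}),\dots$, with summable errors in increasing $C^k$ norms, on compact sets that contain $K$ and exhaust $M$. The sequence converges in $\cE(\wM)$. For the last statement, let $O$ be a chart and take $V=0$.
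\end{proof}

\subsection{Oscillating walls}

The next lemma produces Einstein potentials that are negligible on a prescribed moving region $P$, and that keep geodesics of bounded affine length out of another moving region $Q$.

\begin{lemma}\label{lem:wall}
Let $I$ be a compact interval, $V$ a smooth function on $I\times\HH$ with $\nabla V$ bounded, $Y\in C^\infty(I)$ a real function and $T>0$. Put $\xi=\zeta-\ii Y(s)$. Let $P,Q\subset\C$ be disjoint closed sets such that $\C\setminus(P\cup Q)$ has no bounded component, and let $K\subset I\times\HH$ be a compact set on which $\xi\in P$.

For every sufficiently large closed disc $\Delta$ centred at $0$, the following holds. Let $h$ be a polynomial such that $|h|<\frac12$ on $P\cap\Delta$, $|h|>2$ on $Q\cap\Delta$, and $h',h''$ have no common zero. Set:
\[
\Phi=h(\xi)^n\,,\qquad\omega=e^{\sqrt n}\,,\qquad U_n=\omega\re\big(e^{\ii\omega s}\,\Psi_\Phi\big)\,.
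\]
Then $U_n$ solves \eqref{eq:einstein} and tends to zero on $K$ with all its derivatives. Moreover, for $n$ large, consider the solutions of \eqref{eq:newton} with potential $V+U_n$, on intervals $[s_1,s_2]\subset I$, such that:
\[
(s_1,x(s_1))\in K\,,\qquad|x'(s_1)|\le T\,,\qquad|m|\le T\,,\qquad\int_{s_1}^{s_2}y^{-2}\,\dd s\le T\,.
\]
Along all of them, $\xi\notin Q$ and $(x,x')$ stays in a fixed compact subset of $\HH\times\R^2$.
\end{lemma}

\noindent
Such polynomials $h$ exist by Runge's theorem, because $(P\cup Q)\cap\Delta$ has connected complement. The condition on $h'$ and $h''$ is achieved by adding a small generic multiple of $\xi$.

\begin{proof}
Take $\Delta$ so large that $\xi\in\Delta$ on $K$. Then each derivative of $U_n$ is bounded on $K$ by $2^{-n}$ times a polynomial in $n$ and $\omega$, which proves the first claim.

\emph{The averaged system.} Set $A=\nabla\Psi_\Phi$, $B=\im(e^{\ii\theta}A)$ and $W=\frac12|A|^2$. For $\theta=\omega s$ we have $\nabla U_n=\omega\,\partial_\theta B$. In terms of $q=x'+B$ and $f=-\nabla V+my^{-3}e_y$, the first equation in \eqref{eq:newton} becomes:
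\begin{equation}\label{eq:system}
x'=q-B\,,\qquad q'=f+\partial_sB+(D_xB)(q-B)\,,
\end{equation}
where $\partial_s$ is taken at fixed $\theta$. Let $\cD$ denote the derivative along \eqref{eq:system} at fixed $\theta$, and let $\langle\cdot\rangle$ denote the average over $\theta$. Since $B$ is a gradient, $\langle(D_xB)B\rangle=\frac12\nabla W$. Put $X=Y'(s)e_y$ and:
\[
E(s,x,q)=1+|x|^2+y^{-2}+|q-X|^2+W\,.
\]
We obtain:
\[
\langle\cD E\rangle=2x\cdot q-2y^{-3}q\cdot e_y+2(q-X)\cdot(f-X')+(\partial_s+X\cdot\nabla)W\,.
\]
The operator $\partial_s+X\cdot\nabla$ annihilates $\xi$. By \eqref{eq:Psi}, it therefore maps $A$ to $Y'\,(-\ii\Phi_{\zeta\zeta},\Phi_{\zeta\zeta})$, whose norm is at most $\sqrt2\,|Y'|\,|A|/y$. So the last term is at most $2\sqrt2\,|Y'|\,W/y$. Using $y^{-1}\le\sqrt E$ in the remaining terms, we get:
\begin{equation}\label{eq:avg}
\langle\cD E\rangle\le C_1\,(1+y^{-2})\,E\,,
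\end{equation}
where $C_1$ depends only on $\sup|\nabla V|$, $Y$ and $T$. The essential point is that $C_1$ does not depend on $h$ or $n$.

For large $n$ we have $|A|\le1$ on $K$. The initial value of $E$ is then at most a constant $E_0$, also independent of $h$ and $n$. Set:
\[
E_1=1+(E_0+1)\exp\big(C_1(|I|+T)\big)\,.
\]
We require $\Delta$ to contain $\xi$ whenever $s\in I$ and $|x|^2\le E_1$.

\emph{Bounds on the set $\{E\le E_1\}$.} In the rest of the proof, constants may depend on $h$ but not on $n$. On this set $y$ is bounded above and away from zero, so $\Phi_\zeta$ and $\Phi_{\zeta\zeta}$ are bounded by \eqref{eq:Psi}. Where $|h|\ge1$ we have:
\[
nh^{n-1}h'=\Phi_\zeta\,,\qquad nh^{n-1}h''=\Phi_{\zeta\zeta}-(n-1)\,\Phi_\zeta\,h'/h\,,
\]
so $|h|^{n-1}(|h'|+|h''|)$ is bounded. Since $|h'|+|h''|$ has a positive minimum on $\Delta$, it follows that $|h|^n$ is bounded on $\{E\le E_1\}$. This has two consequences on that set. First, $\xi\notin Q$ for large $n$. Second, the derivatives of $\Phi$ of order $j$ are $O(n^j)$.

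\emph{Conclusion.} Write $\cD E=\langle\cD E\rangle+\partial_\theta\Theta$, where $\Theta$ is a trigonometric polynomial in $\theta$ with zero average. By the second consequence, $\Theta$ and $\cD\Theta$ are bounded on $\{E\le E_1\}$ by a fixed power of $n$, so they are $o(\omega)$. Along a solution we have:
\[
\frac{\dd}{\dd s}\Big(E-\frac{\Theta}{\omega}\Big)=\langle\cD E\rangle-\frac{\cD\Theta}{\omega}\,.
\]
For large $n$, and as long as $E\le E_1$, inequality \eqref{eq:avg} thus gives:
\[
E(s)\le E_0+1+C_1\int_{s_1}^s(1+y^{-2})\,E\,\dd s\,.
\]
By Gronwall's lemma, $E\le E_1-1$. Hence $E$ never reaches $E_1$. This bounds $x$, $y^{-1}$ and $x'=q-B$, and shows that $\xi\notin Q$.
\end{proof}

\subsection{Generic completeness}

The one-form $u$ is the same for all metrics in $\cE(\wM)$. Given $T>0$ and a compact set $\cC\subset\{X\in TM:u(X)=1\}$, let $\cO(\cC,T)\subset\cE(\wM)$ be the set of metrics for which every geodesic with initial vector in $\cC$ is defined on $[0,T]$. This set is open by continuous dependence for ordinary differential equations.

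\begin{proposition}\label{prop:dense}
The set $\cO(\cC,T)$ is dense in $\cE(\wM)$.
\end{proposition}

\begin{proof}
Every compact subset of $M$ lies over some $\Lambda_n$. By openness and Proposition \ref{prop:runge}, we may therefore assume that $\Lambda=\Lambda_n$. Call an edge \emph{good} if the proposition holds for all $T$ and all $\cC$ lying over that edge. Say that a metric $g$ \emph{transfers} $\cC$ if every geodesic with initial vector in $\cC$ either is defined on $[0,T]$ or reaches a leaf over a good edge.

Suppose that $g$ transfers $\cC$. By compactness and continuous dependence, there is a finite union $\cC'$ of compact subsets of $\{u=1\}$, each lying over a good edge, with the following property. For every metric near $g$, each geodesic from $\cC$ is defined on $[0,T]$ or has velocity in $\cC'$ at some non-negative time. So transferring $\cC$ is an open condition. Moreover, $\cO(\cC',T)$ is a finite intersection of dense open sets, and its elements near $g$ belong to $\cO(\cC,T)$. Hence $g$ lies in the closure of $\cO(\cC,T)$.

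If all edges are good, then every metric transfers every $\cC$, and we are done. Let $e$ be an edge, let $p_1,\dots,p_k$ be the branch points with incoming edge $e$, where $k\ge0$, and let $e_1,\dots,e_k$ be their outgoing edges. As there are no directed cycles, we may assume by induction that the $e_j$ are good, and it remains to prove that $e$ is good. So let $\cC$ lie over $e$, let $g\in\cE(\wM)$, and let $K\subset M$ be a compact set containing the base points of $\cC$. We must approximate $g$ on $K$, in a given $C^r$ norm, by a metric that transfers $\cC$. Enlarging $T$, we may assume that $|x'|<T$ and $|m|<T$ on $\cC$, in a fixed chart $(s,v,\zeta)$ over $e$.

\emph{Step 1: disjoint boxes.} Choose charts over the intervals $e\cup\{p_j\}\cup e_j$, with complex coordinates $\zeta_j=w_j+\ii y_j$. Choose $R$ so that $\wK$ meets the line over each $p_j$ inside $\{|w_j|<R\}$. Since $\wM$ is Hausdorff and $\wK$ is compact, there are points $t_1\in e$, later than the base points of $\cC$, and $r_j\in e_j$ with the following properties:
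\begin{itemize}
\item the boxes $\cB_j=[t_1,r_j]\times\{|w_j|\le4R\}\subset\wM$ are pairwise disjoint;
\item $\wK\cap\cB_j\subset\{|w_j|<R\}$;
\item every point of $\wK$ over $e$ with $s\ge t_1$ lies in one of the boxes.
\end{itemize}
For the last property, note that a sequence in $\wK$ tending to the forward end of $e$ accumulates over some $p_j$.

\emph{Step 2: adapted charts.} On the leaf over $t_1$ we have $\zeta=\alpha_j(\zeta_j)$, where $\alpha_j$ is a real affine map with positive slope. Define the vertical strips $\Sigma_j(\rho)=\alpha_j(\{z\in\C:|\re z|\le\rho\})$. The strips $\Sigma_j(4R)$ are pairwise disjoint. Choose $t_1<t_2<t_3<t_4$ in $e$, and a function $0\le\chi\le1$ equal to $1$ up to $t_3$ and to $0$ from $t_4$ onwards. The function:
\[
\tilde\zeta_j=\chi\,\zeta+(1-\chi)\,\alpha_j(\zeta_j)
\]
is real affine in $\zeta_j$ on each leaf, with positive slope. By \eqref{eq:transf}, it is the complex coordinate of a chart over $e\cup\{p_j\}\cup e_j$ that coincides with $(s,v,\zeta)$ up to $t_3$. We call this the $j$-th chart. If $t_4$ is close enough to $t_1$, then over $[t_1,r_j]$ we have:
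\begin{equation}\label{eq:strips}
|w_j|\le R\ \Longrightarrow\ \tilde\zeta_j\in\Sigma_j(2R)\,,\qquad\qquad\tilde\zeta_j\in\Sigma_j(3R)\ \Longrightarrow\ |w_j|<4R\,.
\end{equation}
Fix $t_0\in e$ earlier than the base points of $\cC$, and put $I_j=[t_0,r_j]$. If $k=0$, we use below the single chart $(s,v,\zeta)$ over $I_1=[t_0,t_3]$, and there are no boxes or strips.

\emph{Step 3: the walls.} Write the potential of $g$ in the $j$-th chart as $\re\Psi_{\Phi_j}$. Replace $\Phi_j$ by its Taylor polynomial of a large degree, the same for all $j$, in the variable $(\tilde\zeta_j-\ii)/(\tilde\zeta_j+\ii)$. The resulting Einstein potentials $V_j$ approximate those of $g$ as well as we wish on compact sets, and they agree up to $t_3$. By \eqref{eq:Psi}, $\nabla V_j$ is bounded on $I_j\times\HH$. Set:
\[
P=\{\im\xi\le-1\}\cup\bigcup_j\Sigma_j(2R)\,,\qquad Q=\{\im\xi\ge0\}\setminus\bigcup_j\Int\Sigma_j(3R)\,.
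\]
These sets are closed and disjoint, and every component of the complement of their union is unbounded. Choose $Y$ with $Y=0$ from $t_2$ onwards, and so large on $[t_0,t_1]$ that $y\le Y-1$ on the part of $K$ over $[t_0,t_1]$. Geometrically, $Q$ descends onto the conformal boundary $y=0$ and leaves open only the strips.

Let $K_j$ be the part of $K$ over $[t_0,t_3]$ together with its part over $\cB_j$. By Step 1 and \eqref{eq:strips}, we have $\tilde\zeta_j-\ii Y\in P$ on $K_j$. Apply Lemma \ref{lem:wall} to $V_j$ and $K_j$ in the $j$-th chart, with the same $\Delta$, $h$ and $n$ for all $j$. Let $g_j$ be the metric with potential $V_j+U_n$. The metrics $g_j$ are Einstein, they agree over $[t_0,t_3]$, and $g_j$ is as close as we wish to $g$ on $K_j$.

\emph{Step 4: gluing.} Let $D\subset\wM$ be the closed set consisting of the boxes and of everything over $[t_0,t_3]$. Let $\Omega$ be the union of the interiors of the boxes and of everything over $(t_0,t_3)$. Let $\vartheta$ be a smooth function on $D$, depending only on the leaf, which vanishes near $t_0$ and near each $r_j$. We require $\vartheta=1$ from before the base points of $\cC$ up to some point of each $e_j$, or up to $t_3$ if $k=0$. This function is fixed before the approximations in Step 3. Define:
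\[
g'=g+\vartheta\,(g_j-g)\ \text{ over }\Omega\,,\qquad g'=g\ \text{ over }\wM\setminus\operatorname{supp}\vartheta\,,
\]
where $g_j$ is used over $\cB_j$. By Step 1, the open set $O=\Omega\cup(\wM\setminus\operatorname{supp}\vartheta)$ contains $\wK$. Thus $g'\in\cE(O)$, and $g'$ is as close as we wish to $g$ on $K$.

\emph{Step 5: the geodesics.} Let $\gamma$ be a maximal geodesic of $g'$, with initial vector in $\cC$, which is not defined on $[0,T]$. Then $\int y^{-2}\dd s\le T$ along $\gamma$, so Lemma \ref{lem:wall} applies to it. Hence $\gamma$ continues past $s=t_2$, where $Y=0$ and $\zeta\notin Q$. If $k=0$ this is impossible, since then $\HH\subset Q$. Otherwise, $\zeta\in\Int\Sigma_j(3R)$ at $s=t_2$ for some $j$.

From there on, follow $\gamma$ in the $j$-th chart. As long as it stays in this strip and $\vartheta=1$, it lies over $\Int\cB_j$ by \eqref{eq:strips}, and is therefore a geodesic of $g_j$. By Lemma \ref{lem:wall} it can neither stop nor reach the boundary of the strip in $\HH$, which is contained in $Q$. So $\gamma$ crosses the leaf over $p_j$ and reaches the good edge $e_j$.

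We have shown that $g'$ transfers $\cC$. This condition is open in $\cE(O)$, so by Proposition \ref{prop:runge} it is satisfied by an element of $\cE(\wM)$ arbitrarily close to $g'$ on $K$. Hence $e$ is good.
\end{proof}

\begin{theorem}\label{thm:generic}
On every separated Siklos bundle, the geodesically complete metrics form a dense $G_\delta$ subset of the non-empty space $\cE(\wM)$.
\end{theorem}

\begin{proof}
Changing the signs of $s$ and $v$ in all charts gives a separated Siklos bundle with the same Einstein metrics and with $u$ replaced by $-u$. So Proposition \ref{prop:dense} also holds for compact subsets of $\{u=-1\}$. Geodesics with $u(\dot\gamma)=0$ are complete, and all others can be rescaled so that $u(\dot\gamma)=\pm1$. Exhaust $\{u=\pm1\}$ by countably many compact sets $\cC$, and let $T$ run over the positive integers. The complete metrics are exactly the intersection of the corresponding dense open sets $\cO(\cC,T)$, and Baire's theorem applies.
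\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:exist} and Theorem \ref{thm:generic}, there is a geodesically complete Einstein branched Siklos wave $(M,g)$ over $\Lambda$. By Theorem \ref{thm:A}, it is a supersymmetric Kundt solution on $\R^4$ with leaf space $\Lambda$.

Suppose that $\Lambda$ is not Hausdorff. It remains to check that no other real Killing spinor makes $(M,g)$ standard. By Theorem \ref{thm:C}, $S\neq0$ on some open set. There, the line spanned by $u^\sharp$ is the only null line in the kernel of the Kulkarni--Nomizu product of $S$ and $u\otimes u$, so it is determined by $g$. Two nowhere vanishing Killing fields that are pointwise proportional on an open set are constant multiples of each other. Hence all real Killing spinors of $(M,g)$ define the same foliation, and its leaf space is not Hausdorff.
\end{proof}

\end{document}
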